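\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{An Aldous theorem for Lipschitz free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

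\begin{abstract}
Let $M$ be a closed subset of a Hilbert space or a complete metric space of finite Nagata dimension. We prove that every infinite-dimensional subspace of the Lipschitz free space $\F(M)$ contains $\ell_p$ for some $1\le p\le 2$. In particular, $\ell_p$ embeds into $\F(\R^n)$ or $\F(\ell_2)$ if and only if $p\le2$. More precisely, a subspace of $\F(M)$ that does not contain $\ell_1$ is superreflexive and embeds into a space with an unconditional basis, and each of its normalized weakly null sequences has a subsequence whose span embeds into $L^1$. We also show that if $X$ has a modulus of convexity of power type $q$, then $\F(X)$ contains no $\ell_r$ with $r>q$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about subspaces of $L^1$ comes from its weak topology. A bounded sequence which is not uniformly integrable has an $\ell_1$-subsequence, and the remaining sequences can be studied with probabilistic tools. This leads to two classical theorems. Rosenthal \cite{Ros} proved that a subspace of $L^1$ not containing $\ell_1$ embeds into $L^p$ for some $p>1$, so that it is superreflexive. Aldous \cite{Ald} proved that every infinite-dimensional subspace of $L^1$ contains $\ell_p$ for some $1\le p\le2$. We look for similar results in the Lipschitz free space $\F(M)$ over a metric space $M$. We have $\F(\R)\equiv L^1$, but already $\F(\R^2)$ does not embed into $L^1$ \cite{NS}.

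The weak topology of free spaces has been studied intensively. The space $\F(M)$ is weakly sequentially complete when $M$ is a subset of $\R^n$ \cite{CDW} or of a superreflexive space \cite{KP,ANPP}. It has Pe\l czy\'nski's property (V*) when $M$ is a Hilbert space \cite{APQ} or has finite Nagata dimension \cite{JPPQ}, and $\F(\R^n)$ has the Dunford--Pettis property \cite{Mas}. Our starting point is the paper of Aliaga, Petitjean, Proch\'azka and Veeorg \cite{APPV}. They show that weakly compact sets are uniformly regular, describe them over scattered spaces and $\R$-trees, and find $\ell_1$-bases among sums of small molecules.

These results tell us where to find $\ell_1$, and they exclude $c_0$ and infinite-dimensional complemented reflexive subspaces. They do not say what a weakly null sequence looks like when it is not norm null. For instance, we know of no published result which decides whether $\ell_4$ or Tsirelson's space embeds into $\F(\R^2)$. Our main result is that Aldous' theorem holds without change.

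\begin{maintheorem}\label{thmA}
Let $M$ be a closed subset of a Hilbert space or a complete metric space of finite Nagata dimension. Then every infinite-dimensional closed subspace of $\F(M)$ contains an isomorphic copy of $\ell_p$ for some $1\le p\le 2$.
\end{maintheorem}

This applies to $\R^n$, to $\ell_2$ and to all complete doubling spaces, including Carnot groups. It follows from a more precise statement. See Section~\ref{s:tools} for the definition of weakly null trees.

\begin{maintheorem}\label{thmB}
Let $M$ be as in Theorem~\ref{thmA}, and let $Y\subset\F(M)$ be a closed subspace which does not contain $\ell_1$. Then:
\begin{enumerate}
\item $Y$ is superreflexive.
\item Every normalized weakly null tree in $Y$ has a branch which is an unconditional basic sequence and whose closed span embeds into $L^1$. In particular, every normalized weakly null sequence in $Y$ has such a subsequence.
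\item $Y$ embeds into a reflexive space with an unconditional basis.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{corC}
Let $M$ be as in Theorem~\ref{thmA}.
\begin{enumerate}
\item For $1<p<\infty$, the space $\ell_p$ embeds into $\F(M)$ if and only if $p\le2$ and $M$ is not purely $1$-unrectifiable.
\item If $M$ is not purely $1$-unrectifiable, then $\F(M)$ and $L^1$ contain the same reflexive spaces with a subsymmetric basis.
\item $\F(M)$ contains neither Tsirelson's space, nor its dual, nor any hereditarily indecomposable space.
\end{enumerate}
\end{maincorollary}

Bourgain \cite{B86} showed that the cotype of $\F(X)$ does not reflect that of $X$, since $\F(\ell_1)$ has no finite cotype. He asked about the cotype of $\F(\R^2)$, and this is recorded as open in \cite{DKOS}. Our last result shows that weakly null sequences do obey the estimate which one would expect from the geometry of $X$.

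\begin{maintheorem}\label{thmD}
Let $K$ be a compact subset of a Banach space with a modulus of convexity of power type $q<\infty$. Alternatively, let $K$ be a compact space of finite Nagata dimension and let $q=2$. Then every normalized weakly null sequence in $\F(K)$ has a subsequence $(w_n)$ such that, for some $c>0$ and all finitely supported $(\alpha_n)$,
\[
\Big\|\sum_n\alpha_nw_n\Big\|\ge c\Big(\sum_n|\alpha_n|^q\Big)^{1/q}.
\]
\end{maintheorem}

The main difficulty is that an element of $\F(M)$ has no canonical density, and so no distribution to which probabilistic tools could be applied. In Section~\ref{s:main} we replace the distribution by a random convex function, defined by a local variational problem. We then show that these functions determine the norm on the span of a subsequence.

Several ingredients come from earlier work. Section~\ref{s:control} adapts an argument of Bourgain \cite{B83} which is also used in \cite{KP,JPPQ}. Section~\ref{s:grad} borrows the discrete quadratic forms of \cite{ACD} and the tangential projection of \cite{BBS}, and Lemma~\ref{l:noloss} is in the spirit of Bate's perturbation results \cite{Bate}. The comparison with conditionally independent variables is modelled on \cite{BD} and on the decoupling of tangent sequences \cite{KW}.

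\section{Preliminaries}

\subsection{Notation}
Banach spaces are real, and ``embeds'' means ``is isomorphic to a subspace of''. The letter $K$ denotes a pointed compact metric space, and $[A]_r=\{x:\dist(x,A)\le r\}$. We write $\Lip(K)$ for the space of Lipschitz functions on $K$ and $\Lip(f)$ for the Lipschitz constant of $f$. The \emph{slope} of $f$ is
\[
|\nabla f|(x)=\lim_{r\to0}\Lip\big(f|_{B(x,r)}\big).
\]
It is upper semicontinuous in $x$ and a seminorm in $f$. If $A\subset K$ is compact, $u\in C(K)$ and $|\nabla f|<u$ on $A$, then by compactness there is $r>0$ such that
\begin{equation}\label{e:slope}
|f(x)-f(y)|\le u(x)\,d(x,y)\qquad\text{whenever }x\in[A]_r\text{ and }d(x,y)\le r.
\end{equation}
A sequence $(g_k)\subset\Lip(K)$ is called \emph{null} if $\|g_k\|_\infty\to0$ and $\sup_k\Lip(g_k)<\infty$.

A metric space has \emph{finite Nagata dimension} \cite{LS} if there are $D\in\N$ and $c>0$ with the following property. For every $s>0$ there is a cover by sets of diameter at most $cs$ such that each set of diameter at most $s$ meets at most $D$ members of the cover.

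\subsection{Lipschitz free spaces}
The space $\F(M)$ is the closed span of the point evaluations $\delta(x)$ in $\Lip_0(M)^*$, and $\F(M)^*=\Lip_0(M)$; see \cite{Wea}. If $0\in N\subset M$ then $\F(N)\subset\F(M)$ isometrically. We write $\pair fw$ for $\pair{f-f(0)}w$. Null sequences converge weak$^*$ to $0$. Every $w$ with $\|w\|<1$ has a representation
\[
w=\sum_ja_j\frac{\delta(x_j)-\delta(y_j)}{d(x_j,y_j)},\qquad\sum_j|a_j|\le1 .
\]

Let $M$ be complete. By \cite[Theorem 2.3]{ANPP}, for every weakly precompact $W\subset\F(M)$ and $\ep>0$ there are a compact $K\subset M$ and a linear map $T\colon\operatorname{span}W\to\F(K)$ with $\|Tw-w\|\le\ep$ on $W$. Taking for $W$ a unit ball and using Rosenthal's $\ell_1$-theorem, we get the following.

\begin{lemma}\label{l:reduction}
If $M$ is complete and $Y\subset\F(M)$ is a closed subspace not containing $\ell_1$, then $Y$ embeds into $\F(K)$ for some compact $K\subset M$.
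\end{lemma}

\subsection{Some tools from Banach space theory}\label{s:tools}
A series is \emph{weakly unconditionally Cauchy} (WUC) if its finite sums with arbitrary signs are bounded. If $W\subset X$ is weakly precompact and $\sum x_k^*$ is WUC in $X^*$, then $x_k^*\to0$ uniformly on $W$ (see e.g.\ \cite[Section 1.3]{APPV}).

A \emph{weakly null tree} is a family $(y_A)$ indexed by the nonempty finite subsets of $\N$, such that $y_{A\cup\{k\}}\to0$ weakly as $k\to\infty$ for every finite, possibly empty, $A$. A \emph{branch} is a sequence $(y_{\{k_1,\dots,k_n\}})_n$ with $k_1<k_2<\cdots$. A weakly null sequence gives the tree $y_A=y_{\max A}$, whose branches are its subsequences.

Besides Aldous' theorem, we use the following results.
\begin{enumerate}[(T1)]
\item (James; see \cite{Pis}.) If $Y$ is not superreflexive, then for every $k$ there are $y_1,\dots,y_k\in B_Y$ and $f_1,\dots,f_k\in B_{Y^*}$ with $\pair{f_i}{y_j}=\frac12$ for $i\le j$ and $\pair{f_i}{y_j}=0$ for $i>j$. Superreflexive spaces have type $p$ for some $p>1$.
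\item (Nikishin; see \cite[III.H.6]{Woj}.) Let $Z$ have type $p>1$, and let $T\colon Z\to L^0(\mathbb P)$ be linear and continuous for convergence in probability. Then $Tz=g\cdot T'z$ for a measurable $g$ and a bounded operator $T'\colon Z\to L^{p,\infty}(\mathbb P)\subset L^1(\mathbb P)$.
\item (Johnson and Zheng \cite{JZ}.) If every normalized weakly null tree in a separable reflexive space has an unconditional branch, then the space embeds into a reflexive space with an unconditional basis.
\end{enumerate}

\section{A control measure for weakly precompact sets}\label{s:control}

Given $W\subset\F(K)$ and a Borel probability measure $\mu$ on $K$, put
\[
\omega(\delta)=\sup\Big\{|\pair fw|:\ w\in W,\ \Lip(f)\le3,\ \|f\|_\infty\le\delta,\ \int|\nabla f|\,d\mu\le\delta\Big\}.
\]
We call $\mu$ a \emph{control measure} for $W$ if $\omega(\delta)\to0$ as $\delta\to0$.

\begin{proposition}\label{p:control}
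Every weakly precompact set $W\subset\F(K)$ has a control measure.
\end{proposition}

\begin{proof}
We may assume that $\|w\|<1$ on $W$. It suffices to find, for each $\ep\in(0,1)$, a probability $\mu_\ep$ and $\delta>0$ such that $|\pair fw|\le\ep$ on $W$ whenever $\Lip(f)\le1$, $\|f\|_\infty\le\delta$ and $\int|\nabla f|\,d\mu_\ep\le\delta$. Indeed, $\sum_j2^{-j}\mu_{1/(j+1)}$ then works. Suppose that this fails for some $\ep$.

Call $(f,u,w)$ an \emph{$n$-triple} if $\Lip(f)\le1$, $\|f\|_\infty\le2^{-n}$, $u>|\nabla f|$ is Lipschitz, $w\in W$ and $\pair fw>\ep$. The slope is upper semicontinuous, so for every probability $\mu$ there is an $n$-triple with $\int u\,d\mu<2\cdot2^{-n}$. By the Hahn--Banach theorem in $C(K)$, there is a finitely supported probability on the set of $n$-triples whose expectation satisfies $\mathbb E_nu\le3\cdot2^{-n}$ on $K$.

For each $w\in W$ fix a representation as above and put $\nu_w=\sum_j|a_j|\delta_{x_j}$. For $\chi\in\Lip(K)$ we have
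\begin{equation}\label{e:mult}
|\pair{\chi f}w|\le\Lip(f)\int|\chi|\,d\nu_w+\|f\|_\infty\Lip(\chi).
\end{equation}
Along a subsequence, $\mathbb E_n\nu_w$ converges weak$^*$ to a measure $\nu$.

We choose triples $(f_k,u_k,w_k)$ with $\int u_k\,d\nu<4^{-k}\ep/10$ and radii $r_k$ by induction, starting with $r_0=1$. At step $k$, put $\chi_k=\min(1,\sum_{j<k}2^ju_j)$, so that $\int\chi_k\,d\nu<\ep/10$. For large $n$ in the subsequence, Markov's inequality gives an $n$-triple $(f_k,u_k,w_k)$ with $\int u_k\,d\nu<4^{-k}\ep/10$ and
\[
\int\chi_k\,d\nu_{w_k}\le\frac{3\ep}{10},\qquad
\|f_k\|_\infty\le2^{-k}r_{k-1},\qquad
\|f_k\|_\infty\Lip(\chi_k)\le\frac{2^{-k}\ep}{10}.
\]
Choose $r_k\le r_{k-1}/2$ so that \eqref{e:slope} holds for $f_k$, $u_k$ and $A=K$.

Let $g_k=(1-\chi_k)f_k$. By \eqref{e:mult}, $\pair{g_k}{w_k}\ge\ep/2$. We get a contradiction by showing that $\sum g_k$ is WUC. Let $t=d(x,y)>0$. Then
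\[
|g_k(x)-g_k(y)|\le b_k+2^{-k}t,\qquad b_k:=(1-\chi_k(x))\,|f_k(x)-f_k(y)|\le t .
\]
Let $m\ge1$ be the first index with $r_m<t$. For $k>m$ we have $b_k\le2^{1-k}t$. For $k<m$ we have $b_k\le(1-\chi_k(x))u_k(x)t$. Let $j$ be the first index, if any, with $u_j(x)\ge2^{-j}$. The last bound is at most $2^{-k}t$ for $k<j$ and vanishes for $k>j$. Hence $\sum_k|g_k(x)-g_k(y)|\le6t$.
\end{proof}

\section{Hilbertian gradients}\label{s:grad}

The slope does not satisfy the parallelogram law. In this section we construct a quadratic substitute for it.

\begin{definition}
We say that $K$ has \emph{Hilbertian gradients} with constant $C\ge1$ if there are linear maps $S_k\colon\Lip(K)\to\Lip(K)$, and linear maps $D_k$ from $\Lip(K)$ to the bounded Borel maps $K\to\ell_2$, such that for every $f$:
\begin{enumerate}[(a)]
\item $S_kf\to f$ uniformly and $\Lip(S_kf)\le C\Lip(f)$;
\item $|\nabla S_kf|\le C\|D_kf\|$ on $K$;
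\item $\|D_kf\|\le\Lip(f)$ and $\limsup_k\|D_kf\|\le|\nabla f|$ on $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:examples}
Compact convex subsets of Hilbert spaces and compact spaces of finite Nagata dimension have Hilbertian gradients.
\end{lemma}

\begin{proof}
In the first case, let $K_k$ be the convex hull of a finite $1/k$-net of $K$. Let $P_k$ be the nearest point map onto $K_k$, which is $1$-Lipschitz. On the affine hull of $K_k$, let $h$ be a mollification of $f\circ P_k$ at scale $1/k$. Put $S_kf=h\circ P_k$ and let $D_kf(x)$ be the gradient of $h$ at $P_kx$. Then $\|D_kf(x)\|\le\Lip(f|_{B(x,3/k)})$, and (a)--(c) hold with $C=1$.

In the second case, take a cover $(B_i)$ at scale $s=1/k$, which is finite by compactness, and pick $x_i\in B_i$. Let $\psi_i=(s/4-\dist(\cdot,B_i))_+$ and $\varphi_i=\psi_i/\sum_j\psi_j$. Then $\Lip(\varphi_i)\le4(2D+1)/s$. The set $I(x)=\{i:\dist(x,B_i)<s/2\}$ has at most $D$ elements, and $\varphi_i=0$ on $B(x,s/4)$ for $i\notin I(x)$. Put
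\[
S_kf=\sum_if(x_i)\varphi_i,\qquad
D_kf(x)=\frac{\big((f(x_i)-f(x))\mathbf 1_{I(x)}(i)\big)_i}{(c+1)\sqrt D\,s}.
\]
Then $\|D_kf(x)\|\le\Lip(f|_{B(x,(c+1)s)})$, which gives (c). On $B(x,s/4)$ we have $S_kf=f(x)+\sum_{i\in I(x)}(f(x_i)-f(x))\varphi_i$. So the Lipschitz constant of $S_kf$ on this ball is at most a constant times $\|D_kf(x)\|$. This gives (b), and together with $\|S_kf-f\|_\infty\le(c+1)s\Lip(f)$ it gives (a).
\end{proof}

We will need to approximate infinitely many times in succession, so we cannot lose a factor $C$ in the Lipschitz constant each time. The next lemma removes this loss. It holds for every compact $K$ and every probability $\mu$ on $K$.

\begin{lemma}\label{l:noloss}
Let $f\in\Lip(K)$ and $0\le h\in L^1(\mu)$. Suppose that $(g_k-f)$ is null and $\int(|\nabla g_k|-h)_+\,d\mu\to0$. Then for every $\ep>0$ there is $g$ with
\[
\|g-f\|_\infty<\ep,\qquad\Lip(g)<\Lip(f)+\ep,\qquad\int(|\nabla g|-h)_+\,d\mu<\ep .
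\]
\end{lemma}

\begin{proof}
Let $L=\Lip(f)$ and $\Lambda=\sup_k\Lip(g_k)\ge L$. Fix $\eta>0$ and $m\in\N$. Choose a compact $A_0\subset\{h<L\}$ with $\mu(\{h<L\}\setminus A_0)<\eta$, and let $r_0=1$.

For $i=1,\dots,m$, choose a Lipschitz $\chi_i\colon K\to[0,1]$ which equals $1$ near $A_{i-1}$ and vanishes off $[A_{i-1}]_{r_{i-1}}$. If $k_i$ is large, then $e_i=g_{k_i}-f$ satisfies $\|e_i\|_\infty\le\eta r_{i-1}/2$ and $\|e_i\|_\infty\Lip(\chi_i)\le\eta$. Moreover, there is a compact $A_i\subset A_{i-1}$ with $\mu(A_{i-1}\setminus A_i)<\eta/m$ on which $|\nabla g_{k_i}|<\min(h+\eta,L)$. Choose $r_i\le r_{i-1}$ so that \eqref{e:slope} holds for $g_{k_i}$, $u=L$ and $A_i$.

Put $g=f+\frac1m\sum_i\chi_ie_i$. Fix $x,y$ at distance $t>0$ and write $\Delta v=v(x)-v(y)$. Up to an error of at most $\eta t$, the difference $\Delta g$ is the average of the numbers
\[
b_i=\Delta f+\chi_i(x)\Delta e_i=(1-\chi_i(x))\Delta f+\chi_i(x)\Delta g_{k_i}.
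\]
Let $j\ge1$ be the first index, if any, with $t>r_j$ or $x\notin[A_j]_{r_j}$. Then $|b_i|\le Lt$ for $i<j$, and $|b_j|\le\Lambda t$. For $i>j$, either $t>r_{i-1}$ or $\chi_i(x)=0$, so $|b_i|\le(L+\eta)t$. Thus $\Lip(g)\le L+2\eta+\Lambda/m$.

Near $A_m$ we have $g=\frac1m\sum_ig_{k_i}$. Therefore $|\nabla g|\le h+2\eta+\Lambda/m$ on $A_m\cup\{h\ge L\}$, and this set has measure at least $1-2\eta$. It remains to take $\eta$ small and $m$ large.
\end{proof}

\begin{proposition}\label{p:gamma}
Let $K$ have Hilbertian gradients with constant $C$, and let $\mu$ be a probability on $K$. There is a symmetric bilinear map $\Gamma\colon\Lip(K)\times\Lip(K)\to L^1(\mu)$ such that, writing $\Gamma(f)=\Gamma(f,f)$:
\begin{enumerate}[$(\Gamma1)$]
\item $0\le\Gamma(f)\le|\nabla f|^2$ a.e.
\item If $(g_k)$ is null, then $\int_E\Gamma(f,g_k)\,d\mu\to0$ for every $f$ and every Borel set $E$.
\item For every $f$ and $\ep>0$ there is $g$ with $\|g-f\|_\infty<\ep$, $\Lip(g)<\Lip(f)+\ep$,
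\[
\int|\Gamma(g)-\Gamma(f)|\,d\mu<\ep\quad\text{and}\quad\int\big(|\nabla g|-C\sqrt{\Gamma(g)}\big)_+\,d\mu<\ep .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{A first gradient.} Let $\mathcal U$ be a free ultrafilter on $\N$. Multiplication by $\mathbf 1_E$ is an orthogonal projection $\pi_E$ on the Hilbert space ultrapower $L^2(\mu;\ell_2)_{\mathcal U}$. Let $H$ be the closed subspace of those $\xi$ for which $\|\pi_E\xi\|\to0$ as $\mu(E)\to0$. For $\xi,\zeta\in H$, the set function $E\mapsto\pair{\pi_E\xi}\zeta$ has a density $[\xi,\zeta]\in L^1(\mu)$. Write $|\xi|=[\xi,\xi]^{1/2}$.

By (c) and Fatou's lemma, $G_0f=(D_kf)_{\mathcal U}$ lies in $H$ and $|G_0f|\le|\nabla f|$ a.e. In particular, $\pi_AG_0f=0$ if $f$ vanishes near $A$. Moreover, $\|D_kf\|^2\to|G_0f|^2$ weakly in $L^2(\mu)$ along $\mathcal U$. By Mazur's theorem, (a) and (b), convex combinations of the $S_kf$ give, for every $\ep>0$, a function $g$ with
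\begin{equation}\label{e:approx}
\|g-f\|_\infty<\ep,\qquad\Lip(g)\le C\Lip(f),\qquad\int\big(|\nabla g|-C|G_0f|\big)_+\,d\mu<\ep .
\end{equation}

\textbf{Step 2}: \emph{Removing the normal part.} Let $N_0\subset H$ be the linear space of weak limits of sequences $(G_0g_k)$ with $(g_k)$ null, and let $N$ be its closure. We claim that $\pi_EN\subset N$.

Let $\xi$ be the weak limit of $(G_0g_k)$, and let $\Lambda=\sup_k\Lip(g_k)$. Take compact sets $A\subset E$ and $A'\subset K\setminus E$, and a Lipschitz $\chi\colon K\to[0,1]$ equal to $1$ near $A$ and to $0$ near $A'$. The sequence $(\chi g_k)$ is null. Any weak cluster point $\xi'\in N_0$ of $(G_0(\chi g_k))$ satisfies $\pi_A\xi'=\pi_A\xi$, $\pi_{A'}\xi'=0$ and $|\xi'|\le\Lambda$ a.e. Hence
\[
\|\xi'-\pi_E\xi\|\le2\Lambda\,\mu\big(K\setminus(A\cup A')\big)^{1/2},
\]
and the claim follows from the regularity of $\mu$.

So the orthogonal projection $P$ onto $H\ominus N$ commutes with every $\pi_E$. Put $G=PG_0$ and $\Gamma(f,g)=[Gf,Gg]$. Then $(\Gamma1)$ holds. Also $Gg_k\to0$ weakly for every null sequence, which gives $(\Gamma2)$.

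\textbf{Step 3}: \emph{Proof of $(\Gamma3)$.} Given $\eta>0$, choose $\xi\in N_0$ with $\|G_0f-\xi-Gf\|<\eta$. By Mazur's theorem, $G_0g_k\to\xi$ in norm for some null sequence $(g_k)$. Apply \eqref{e:approx} to $f-g_k$ with $\ep=1/k$. The resulting functions satisfy the hypothesis of Lemma~\ref{l:noloss} with $h=C|G_0f-\xi|$. Applying that lemma and letting $\eta\to0$, we get functions $f_j\to f$ uniformly with
\[
\limsup_j\Lip(f_j)\le\Lip(f),\qquad\int\big(|\nabla f_j|-C|Gf|\big)_+\,d\mu\to0 .
\]
These properties pass to convex combinations of tails, and $Gf_j\to Gf$ weakly. So we may assume that $Gf_j\to Gf$ in norm, and $(\Gamma3)$ follows.
\end{proof}

We write $\E(f)=\int\Gamma(f)\,d\mu$. By $(\Gamma1)$, $\E$ is additive on functions with disjoint closed supports. We also have
\begin{equation}\label{e:leibniz}
\sqrt{\Gamma(\chi f)}\le|\chi|\sqrt{\Gamma(f)}+\|f\|_\infty\Lip(\chi)\quad\text{a.e.}
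\end{equation}
To see this, write $\chi f=af+(\chi-a)f$ for rational $a$, apply $(\Gamma1)$ to the second term, and let $a$ tend to $\chi(x)$.

\section{Weakly null sequences and random convex functions}\label{s:main}

In this section $K$ has Hilbertian gradients with constant $C$, and $W\subset B_{\F(K)}$ is weakly precompact. Let $\mu$ be a control measure for $W$, and let $\Gamma$ be given by Proposition~\ref{p:gamma}. Fix $\theta\in(0,1)$ with
\begin{equation}\label{e:theta}
\omega(3\theta)+7\sqrt\theta<\tfrac14,\qquad\text{and put}\qquad\eta_n=\frac{2^{-n}\theta}{24C^2}.
\end{equation}

\begin{proposition}\label{p:main}
Every normalized weakly null tree in $W$ has a branch $(w_n)$, with basis constant at most $2$, for which there are functions $\phi_n\colon K\times\R\to[0,\infty)$ with the following properties.
\begin{enumerate}[$(i)$]
\item Each $\phi_n(\cdot,a)$ is constant on the atoms of a finite Borel partition depending only on $n$. Each $\phi_n(x,\cdot)$ is even and convex, vanishes at $0$, and satisfies $\phi_n(x,ta)\ge t^2\phi_n(x,a)$ for $0\le t\le1$.
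\end{enumerate}
For finitely supported $\alpha$, put $y_\alpha=\sum_n\alpha_nw_n$ and
\[
J(\alpha)=\int\min\Big(1,\sum_n\phi_n(x,\alpha_n)\Big)\,d\mu(x).
\]
Then, whenever $\|\alpha\|_\infty\le1$:
\begin{enumerate}[$(i)$]
\setcounter{enumi}{1}
\item $J(\alpha)\le3C^2\|y_\alpha\|+12C^2\sum_n\min(|\alpha_n|,\eta_n)$.
\item If $y_\alpha\in W$ and $\|y_\alpha\|\ge\frac14$, then $J(\alpha)\ge\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{The construction.} Start with $\mathcal P_0=\{K\}$, $\mathcal A_0=\{0\}$, $\rho_0=1$ and $\mathcal C_0=\{B_{\Lip_0(K)}\}$. At stage $n\ge1$ we are given a finite partition $\mathcal P_{n-1}$, a finite set $\mathcal A_{n-1}\subset\Lip(K)$, a number $\rho_{n-1}>0$ and a finite cover $\mathcal C_{n-1}$ of $B_{\Lip_0(K)}$ by convex sets. Fix $\kappa_n\in(0,\eta_n]$ with $\omega(3\kappa_n)\le\eta_n$, and make the following choices in order.

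\smallskip
\emph{The partition.} Let $\mathcal P_n$ be a finite Borel partition refining $\mathcal P_{n-1}$ such that each set $\{|\nabla F|<1\}$, $F\in\mathcal A_{n-1}$, is a union of atoms. Choose compact \emph{cores} $B^\circ\subset B$ for $B\in\mathcal P_n$, empty if $\mu(B)=0$, so that $R_n=K\setminus\bigcup_BB^\circ$ has measure at most $\kappa_n$.

Choose $r_n>0$ so that the sets $[B^\circ]_{r_n}$ are at mutual distance greater than $r_n$. By \eqref{e:slope} we may also require that, if $F\in\mathcal A_{n-1}$ and $|\nabla F|<1$ on $B$, then
\begin{equation}\label{e:room}
|F(x)-F(y)|\le d(x,y)\qquad\text{for }x\in[B^\circ]_{r_n}\text{ and }d(x,y)\le r_n.
\end{equation}
Choose Lipschitz \emph{cutoffs} $\chi_B\colon K\to[0,1]$, equal to $1$ near $B^\circ$ and vanishing off $[B^\circ]_{r_n}$. Let $\lambda_n\ge1$ bound the Lipschitz constants of all cutoffs of stages at most $n$.

\smallskip
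\emph{The scale.} Choose $0<\delta_n\le\min(\rho_{n-1},\kappa_n/\lambda_n,\eta_nr_n/2)$. By $(\Gamma2)$ we may require that
\begin{equation}\label{e:orth}
\Big|\int_E\Gamma(F,g)\,d\mu\Big|\le\eta_n
\end{equation}
whenever $F\in\mathcal A_{n-1}$, $E$ is a union of atoms of $\mathcal P_n$, $\Lip(g)\le1$ and $\|g\|_\infty\le\delta_n$.

\smallskip
\emph{The cover.} By the Arzel\`a--Ascoli theorem, each member of $\mathcal C_{n-1}$ is a finite union of nonempty convex sets of diameter at most $\delta_n$ in the supremum norm. Let $\mathcal C_n$ consist of these sets. For $Q\in\mathcal C_n$ choose $h_Q\in Q$ with $\E(h_Q)\le\inf_Q\E+\eta_n$.

\smallskip
\emph{The vector.} Let $\mathcal S_n$ be the finite set consisting of $\mathcal A_{n-1}$, the functions $h_Q$ with $Q\in\mathcal C_n$, and all sums $\sum_{k<n}\zeta_k(h_{Q_{k+1}}-h_{Q_k})$. Here $Q_k\in\mathcal C_k$, and $\zeta_k$ is either $0$ or a maximum of cutoffs of stages at most $k$. Choose the next vector $w_n$ of the branch so that
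\begin{equation}\label{e:past}
|\pair g{w_n}|\le\eta_n\qquad\text{for }g\in\mathcal S_n.
\end{equation}
The usual Mazur argument lets us ensure at the same time that the basis constant will be at most $2$. Then choose $0<\rho_n\le\delta_n/2$ so that
\begin{equation}\label{e:future}
|\pair g{w_n}|\le\eta_n\qquad\text{whenever }\Lip(g)\le6\text{ and }\|g\|_\infty\le4\rho_n.
\end{equation}
Note that $\delta_{n+1}\le\rho_n\le\delta_n/2$.

\smallskip
\emph{The convex function.} For $B\in\mathcal P_n$, let $\mathcal T_B$ be the set of $g$ with $\Lip(g)\le1$ and $\|g\|_\infty\le\delta_n$ which vanish off $[B^\circ]_{r_n}$. Since $2\delta_n\le r_n$, a sum $\sum_Bg_B$ with $g_B\in\mathcal T_B$ is again $1$-Lipschitz. For $x\in B$ put
\[
\phi_n(x,a)=\frac1{\mu(B)}\sup_{g\in\mathcal T_B}\big(a\pair g{w_n}-\E(g)\big),
\]
with $\phi_n=0$ on atoms of measure zero. Property $(i)$ holds because $\mathcal T_B$ is convex and symmetric and $\E$ is quadratic. Since $\sum_B\sup_{g\in\mathcal T_B}|\pair g{w_n}|\le1$, we also have
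\begin{equation}\label{e:lipphi}
\int|\phi_n(x,a)-\phi_n(x,a')|\,d\mu(x)\le|a-a'|.
\end{equation}

\smallskip
\emph{The test functions.} For $a\in\eta_n\Z\cap[-1,1]$ choose $g_{B,a}\in\mathcal T_B$ with
\begin{equation}\label{e:opt}
a\pair{g_{B,a}}{w_n}\ge\E(g_{B,a})+\int_B\big(\phi_n(x,a)-\eta_n\big)\,d\mu(x).
\end{equation}
For each such $a$, each $F\in\mathcal A_{n-1}$ and each union $E$ of atoms of $\mathcal P_n$, apply $(\Gamma3)$ with $\ep=\rho_n\le\eta_n$ to $F+\sum_{B\subset E}g_{B,a}$. Let $\mathcal A_n$ consist of $\mathcal A_{n-1}$ and the finitely many functions so obtained. This ends stage $n$.

\medskip
\textbf{Step 2}: \emph{Proof of $(ii)$.} We build one Lipschitz function out of the $g_{B,a}$, stopping where its slope becomes large. Let $\alpha$ be supported in $\{1,\dots,N\}$, and let $\sigma=\sum_n\min(|\alpha_n|,\eta_n)$. Round $\alpha_n$ towards zero to $a_n\in\eta_n\Z$, and let $I=\{n:a_n\ne0\}$. Using \eqref{e:lipphi}, we have
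\[
\sum_{n\in I}\eta_n\le\sigma,\qquad\|y_a\|\le\|y_\alpha\|+\sigma,\qquad J(\alpha)\le J(a)+\sigma .
\]

Put $F_0=0$ and $E_0=K$. For $n\notin I$ put $F_n=F_{n-1}$ and $E_n=E_{n-1}$. For $n\in I$ let
\[
g_n=\sum_{B\in\mathcal P_n,\ B\subset E_{n-1}}g_{B,a_n},
\]
let $F_n\in\mathcal A_n$ be the chosen approximation of $F_{n-1}+g_n$, and put $E_n=E_{n-1}\cap\{|\nabla F_n|<1\}$. Thus $E_{n-1}$ is a union of atoms of $\mathcal P_n$, and $|\nabla F_{n-1}|<1$ on it.

We first bound the Lipschitz constants. If $d(x,y)>r_n$, then $|g_n(x)-g_n(y)|\le\eta_nd(x,y)$. If $d(x,y)\le r_n$ and $g_n$ is nonzero at $x$ or $y$, then \eqref{e:room} applies to $F_{n-1}$. Hence
\[
\Lip(F_{n-1}+g_n)\le\max\big(2,\ \Lip(F_{n-1})+\eta_n\big),
\]
and by induction $\Lip(F_n)\le2+2\sum_k\eta_k\le3$ for all $n$.

For $n\in I$, the function $F_N-F_{n-1}-g_n$ is $6$-Lipschitz. Its supremum norm is at most $\rho_n+\sum_{k>n}(\delta_k+\rho_k)\le4\rho_n$. By \eqref{e:past} and \eqref{e:future}, $|\pair{F_N-g_n}{w_n}|\le2\eta_n$. Testing $y_a$ against $F_N$ and using \eqref{e:opt}, we obtain
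\begin{equation}\label{e:gain}
\sum_{n\in I}\Big(\E(g_n)+\int_{E_{n-1}}\phi_n(x,a_n)\,d\mu\Big)\le3\|y_a\|+3\sigma\le3\|y_\alpha\|+6\sigma .
\end{equation}

Next we bound the measure of the stopped set. Let $e_n=\int_{E_n}\Gamma(F_n)\,d\mu$. For $n\in I$, \eqref{e:orth} and $(\Gamma3)$ give
\[
\int_{E_{n-1}\setminus E_n}\Gamma(F_n)\,d\mu\le e_{n-1}-e_n+\E(g_n)+3\eta_n .
\]
On $E_{n-1}\setminus E_n$ we have $|\nabla F_n|\ge1$. Since $2C\sqrt{\Gamma(F_n)}\le1+C^2\Gamma(F_n)$, on this set
\[
1\le C^2\Gamma(F_n)+2\big(|\nabla F_n|-C\sqrt{\Gamma(F_n)}\big)_+ .
\]
Integrating and summing over $n\in I$, we find $\mu(K\setminus E_N)\le C^2\sum_{n\in I}\E(g_n)+5C^2\sigma$. Finally,
\[
J(a)\le\mu(K\setminus E_N)+\sum_{n\in I}\int_{E_{n-1}}\phi_n(x,a_n)\,d\mu\le3C^2\|y_\alpha\|+11C^2\sigma
\]
by \eqref{e:gain}. This proves $(ii)$.

\medskip
\textbf{Step 3}: \emph{Proof of $(iii)$.} Let $\alpha$ be supported in $\{1,\dots,N\}$, with $y_\alpha\in W$ and $J(\alpha)<\theta$. Let $f\in B_{\Lip_0(K)}$. We show that $\pair f{y_\alpha}<\frac14$.

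Choose $Q_1\supset Q_2\supset\cdots$ with $f\in Q_n\in\mathcal C_n$. Put $h_n=h_{Q_n}$ and $f_n=h_{n+1}-h_n$. Then $\Lip(f_n)\le2$ and $\|f_n\|_\infty\le\delta_n$. Writing $f-f_n=h_n+(f-h_{n+1})$ and using \eqref{e:past} and \eqref{e:future}, we get
\begin{equation}\label{e:piece}
|\pair{f-f_n}{w_n}|\le2\eta_n .
\end{equation}
The midpoint of $h_n$ and $h_{n+1}$ lies in $Q_n$, so its energy is at least $\E(h_n)-\eta_n$. The parallelogram law gives $\E(f_n)\le2\E(h_{n+1})-2\E(h_n)+4\eta_n$. As $0\le\E(h_n)\le1$,
\begin{equation}\label{e:square}
\sum_n\E(f_n)\le3 .
\end{equation}

Let $Z_n=\{x:\sum_{k\le n}\phi_k(x,\alpha_k)>1\}$. These sets increase, $Z_n$ is a union of atoms of $\mathcal P_n$, and
\begin{equation}\label{e:stop}
\mu(Z_N)\le\theta,\qquad\sum_{n\le N}\int_{K\setminus Z_n}\phi_n(x,\alpha_n)\,d\mu\le\theta .
\end{equation}
Let $\zeta_n$ be the maximum of the cutoffs $\chi_B$ with $k\le n$, $B\in\mathcal P_k$ and $B\subset Z_k$, or $0$ if there are none. Let $\chi_n$ be the sum of the $\chi_B$ with $B\in\mathcal P_n$ and $B\not\subset Z_n$. Both functions take values in $[0,1]$ and are $\lambda_n$-Lipschitz. We split
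\[
f_n=(1-\chi_n)(1-\zeta_n)f_n+\chi_n(1-\zeta_n)f_n+\zeta_nf_n
\]
and estimate the three parts in turn.

The first part is $3$-Lipschitz, is bounded by $\kappa_n$, and vanishes near every core of stage $n$. Its pairing with $w_n\in W$ is therefore at most $\omega(3\kappa_n)\le\eta_n$ in absolute value.

The second part is the sum of the functions $v_B=\chi_B(1-\zeta_n)f_n$ over $B\not\subset Z_n$. With $\tau=\sqrt\theta$ we have $\tau v_B/3\in\mathcal T_B$. By the definition of $\phi_n$,
\[
\alpha_n\pair{v_B}{w_n}\le\frac3\tau\int_B\phi_n(x,\alpha_n)\,d\mu+\frac\tau3\,\E(v_B).
\]
By \eqref{e:leibniz}, $\sum_B\E(v_B)=\E(\chi_n(1-\zeta_n)f_n)\le2\E(f_n)+8\eta_n$. Together with \eqref{e:square} and \eqref{e:stop}, this gives
\[
\sum_{n\le N}\alpha_n\pair{\chi_n(1-\zeta_n)f_n}{w_n}\le6\sqrt\theta .
\]

For the third part, let $u_m=\sum_{m\le n\le N}\zeta_nf_n$. The $\zeta_n$ increase, and each sum $\sum_{k\le n\le N}f_n=h_{N+1}-h_k$ is $2$-Lipschitz. Summation by parts, together with $\lambda_n\delta_n\le\kappa_n$, yields
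\[
|u_m(x)-u_m(y)|\le\Big(2\zeta_N(x)+\sum_n\kappa_n\Big)d(x,y).
\]
So $\Lip(u_m)\le3$, and clearly $\|u_m\|_\infty\le2\delta_m$. The function $\zeta_N$ vanishes off $Z_N\cup\bigcup_kR_k$, whence $\int|\nabla u_1|\,d\mu\le3\theta$. Since $y_\alpha\in W$, we get $|\pair{u_1}{y_\alpha}|\le\omega(3\theta)$. Moreover, $u_1-\zeta_nf_n$ is the sum of $u_{n+1}$ and an element of $\mathcal S_n$. So $|\pair{u_1-\zeta_nf_n}{w_n}|\le2\eta_n$, and
\[
\sum_{n\le N}\alpha_n\pair{\zeta_nf_n}{w_n}\le\omega(3\theta)+2\sum_n\eta_n .
\]

Adding the three estimates and using \eqref{e:piece} and \eqref{e:theta}, we conclude that
\[
\pair f{y_\alpha}\le\omega(3\theta)+6\sqrt\theta+5\sum_n\eta_n<\tfrac14 .\qedhere
\]
\end{proof}

\section{Subspaces that do not contain $\ell_1$}

To pass from convex functions to random variables we need a standard lemma.

\begin{lemma}\label{l:law}
Let $\phi\colon\R\to[0,\infty)$ be even and convex, with $\phi(0)=0$ and $\phi(ta)\ge t^2\phi(a)$ for $0\le t\le1$. Then there is a function $\psi$ with $\phi/2\le\psi\le2\phi$ such that $e^{-\psi}$ is the characteristic function of a real random variable.
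\end{lemma}

\begin{proof}
The function $g(s)=\phi(\sqrt s)$ is nondecreasing and $g(s)/s$ is nonincreasing. So its least concave majorant $\tilde g$ satisfies $g\le\tilde g\le2g$. Write $\tilde g(s)=bs+\int\min(s,t)\,d\nu(t)$ with $b\ge0$ and $\nu$ a positive measure on $(0,\infty)$. Put
\[
\psi(a)=ba^2+\int t\big(1-e^{-a^2/t}\big)\,d\nu(t).
\]
Then $(1-e^{-1})\tilde g(a^2)\le\psi(a)\le\tilde g(a^2)$. Each $1-e^{-a^2/t}$ is the exponent of a compound Poisson law with Gaussian jumps, and $\psi$ is continuous. So $e^{-\psi}$ is a characteristic function by L\'evy's continuity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemmas~\ref{l:reduction} and~\ref{l:examples} we may assume that $Y\subset\F(K)$, where $K$ has Hilbertian gradients. In the Hilbert case, replace the compact set by its closed convex hull. Renormalizing a tree after this isomorphism does not affect the conclusion. We use the notation of Section~\ref{s:main} with $W=B_Y$.

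\smallskip
(1) Let $\ep=1/10$. By the definition of a control measure and homogeneity, there is $A$ such that
\[
|\pair fy|\le\frac\ep2\Lip(f)+A\Big(\|f\|_\infty+\int|\nabla f|\,d\mu\Big)\qquad(y\in B_Y,\ f\in\Lip(K)).
\]
Applying this to the approximations in $(\Gamma3)$, we may replace the integral by $C\E(f)^{1/2}$. If $Z$ is a finite $r$-net of $K$, then $\|f\|_\infty\le r\Lip(f)+(\sum_{z\in Z}f(z)^2)^{1/2}$. Taking $r$ small, we obtain a continuous Hilbertian seminorm $n$ on $\Lip_0(K)$ with
\[
|\pair fy|\le\ep\Lip(f)+n(f)\qquad(y\in B_Y).
\]
Let $R$ bound $n$ on $B_{\Lip_0(K)}$.

Suppose that $Y$ is not superreflexive. Take $y_j,f_i$ as in (T1) with $k=2^m$, and extend the $f_i$ to elements of $B_{\Lip_0(K)}$. By Bessel's inequality for the Haar system, there are two adjacent dyadic blocks of indices over which the averages $f',f''$ of the $f_i$ satisfy $n(f'-f'')\le2R/\sqrt m$. If $j$ is the last index of the first block, then
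\[
\tfrac12=\pair{f'-f''}{y_j}\le2\ep+2R/\sqrt m .
\]
This is false for large $m$.

\smallskip
(2) Let $(w_n)$, $\phi_n$ and $J$ be given by Proposition~\ref{p:main}. The basis constant is at most $2$, so $\|\alpha\|_\infty\le4\|y_\alpha\|$. By $(ii)$ and $(iii)$,
\begin{equation}\label{e:equiv}
\|y_{\alpha^k}\|\to0\ \Longrightarrow\ J(\alpha^k)\to0,\qquad\qquad\|y_\alpha\|=\tfrac14\ \Longrightarrow\ J(\alpha)\ge\theta .
\end{equation}
Since $J(\alpha)$ depends only on the $|\alpha_n|$, changes of signs are uniformly bounded. Thus $(w_n)$ is unconditional.

Let $\psi_n(x,\cdot)$ be associated with $\phi_n(x,\cdot)$ by Lemma~\ref{l:law}; for each $n$ there are finitely many such functions. Let $x$ be a random point with law $\mu$. Conditionally on $x$, let $\xi_n$ be independent random variables with characteristic functions $e^{-\psi_n(x,\cdot)}$. Define $Ty_\alpha=\sum_n\alpha_n\xi_n$. Then
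\[
1-\mathbb E\,e^{iTy_\alpha}=\int\Big(1-\exp\Big(-\sum_n\psi_n(x,\alpha_n)\Big)\Big)d\mu(x),
\]
and the right-hand side lies between $J(\alpha)/3$ and $2J(\alpha)$.

If $\|y_{\alpha^k}\|\to0$, then $J(t\alpha^k)\to0$ for every $t\in\R$, so $Ty_{\alpha^k}\to0$ in probability. Conversely, by \eqref{e:equiv}, $T$ maps no sequence of vectors of norm $\frac14$ to a sequence tending to $0$ in probability. Hence $T$ extends to an isomorphism from $Y_0=\overline{\operatorname{span}}\,(w_n)$ onto a subspace of $L^0$.

By (1) and (T1), $Y_0$ has type $p>1$. So (T2) gives $T=g\cdot T'$ with $T'\colon Y_0\to L^1(\mathbb P)$ bounded. If $T'y_k\to0$ in $L^1(\mathbb P)$, then $Ty_k\to0$ in probability, and so $\|y_k\|\to0$. Thus $T'$ is an isomorphic embedding. Its range is separable, so $Y_0$ embeds into $L^1$.

\smallskip
(3) The space $Y\subset\F(K)$ is separable, so this follows from (1), (2) and (T3).
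\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $Y\subset\F(M)$ be an infinite-dimensional closed subspace which does not contain $\ell_1$. By Theorem~\ref{thmB}(1), $Y$ is reflexive, so it contains a normalized weakly null sequence. By Theorem~\ref{thmB}(2), some infinite-dimensional subspace of $Y$ embeds into $L^1$. By Aldous' theorem \cite{Ald}, that subspace contains $\ell_p$ for some $1\le p\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By \cite{AGPP}, $\F(M)$ has the Schur property if $M$ is purely $1$-unrectifiable, and contains $L^1$ otherwise. The space $L^1$ contains $\ell_p$ for $1\le p\le2$, while $\ell_p$ contains no $\ell_r$ with $r\ne p$. So (1) follows from Theorem~\ref{thmA}. A subsymmetric basis of a reflexive space is weakly null and equivalent to all its subsequences, so (2) follows from Theorem~\ref{thmB}(2). The spaces in (3) contain no $\ell_p$.
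\end{proof}

\section{Lower estimates for weakly null sequences}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $W$ be the set of terms of the sequence, and let $\mu$ be a control measure for $W$.

\smallskip
\textbf{Case 1}: \emph{$K$ has finite Nagata dimension.} Apply Proposition~\ref{p:main}. By $(iii)$, $\int\min(1,\phi_n(x,1))\,d\mu\ge\theta$ for every $n$. If $\sum_n\alpha_n^2=1$, then $(i)$ and the concavity of $\min(1,\cdot)$ give
\[
J(\alpha)\ge\sum_n\alpha_n^2\int\min(1,\phi_n(x,1))\,d\mu\ge\theta .
\]
By $(ii)$, $\|y_\alpha\|\ge\theta/(6C^2)$.

\smallskip
\textbf{Case 2}: \emph{$K\subset X$, where $X$ has a modulus of convexity of power type $q$.} We may assume that $K$ is convex and $X$ is separable. Let $p=q/(q-1)$. The dual $X^*$ has a modulus of smoothness of power type $p$. So by \cite{Xu} there are $A\ge1$ and a continuous map $j\colon X^*\to X$ with
\begin{equation}\label{e:smooth}
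\|\xi+\zeta\|^p\le\|\xi\|^p+\pair\zeta{j(\xi)}+A\|\zeta\|^p\qquad(\xi,\zeta\in X^*).
\end{equation}

Let $|\cdot|\ge\|\cdot\|$ be an equivalent Fr\'echet differentiable norm on $X$. A $1$-Lipschitz function $f$ on $K$ is a uniform limit of the functions
\[
x\mapsto-\ep\log\sum_{z\in Z}\exp\Big(-\frac{f(z)+\sqrt{\ep^2+|x-z|^2}}\ep\Big),
\]
with $Z\subset K$ finite and $\ep$ small. These are of class $C^1$, with derivatives bounded by a constant $b\ge1$ independent of $f$.

Write $(w_k)$ for the given sequence. Choose $C^1$ functions $f_k$ with $f_k(0)=0$, $\|f_k'\|\le b$ and $\pair{f_k}{w_k}\ge\frac34$. Passing to a subsequence, we may assume that $(f_k)$ converges uniformly on $K$, that $(f_k')$ converges weakly in the reflexive space $L^p(\mu;X^*)$, and that $|\pair{f_{k-1}}{w_k}|\le\frac14$. Put $g_k=(f_k-f_{k-1})/(2b)$ and $\gamma=1/(4b)$. Then
\[
\|g_k'\|\le1,\qquad g_k\to0\text{ uniformly on }K,\qquad g_k'\to0\text{ weakly},\qquad\pair{g_k}{w_k}\ge\gamma .
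\]
Fix $\tau\in(0,1)$ with $\omega(4A\tau)\le\gamma/2$, and now let $\eta_n=2^{-n}\gamma\tau/20$.

We choose indices $k_n$ and finite sets $\mathcal A_n$ of $C^1$ functions, starting with $\mathcal A_0=\{0\}$. For $F\in\mathcal A_{n-1}$ take a $C^1$ function $\chi_F$ with values in $[0,1]$, equal to $1$ near $K\cap\{\|F'\|\le1\}$ and to $0$ on $K\cap\{\|F'\|\ge2\}$. As $k\to\infty$, $(\chi_Fg_k)'-\chi_Fg_k'\to0$ uniformly on $K$. By \eqref{e:smooth}, we can therefore take $k=k_n>k_{n-1}$ so large that, for all $F\in\mathcal A_{n-1}$ and $\beta\in\eta_n\Z\cap[-1,1]$, the function $\tilde F=F+\beta\chi_Fg_k$ satisfies
\begin{gather*}
\max_K\|\tilde F'\|\le\max\big(3,\max_K\|F'\|\big)+\eta_n,\\
\int\|\tilde F'\|^p\,d\mu\le\int\|F'\|^p\,d\mu+A|\beta|^p+\eta_n .
\end{gather*}
We also require that $\|g_k\|_\infty\le4A\tau$, $\Lip((1-\chi_F)g_k)\le2$, $|\pair F{w_k}|\le\eta_n$, and $|\pair{\chi_Fg_k}{w_{k_m}}|\le\eta_n$ for $m<n$. Let $\mathcal A_n$ be the set of all these $\tilde F$.

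Let $\alpha$ be supported in $\{1,\dots,N\}$ with $\sum_n|\alpha_n|^q=1$. Round $\tau^{1/p}\operatorname{sgn}(\alpha_n)|\alpha_n|^{q-1}$ towards zero to $\beta_n\in\eta_n\Z$, so that $\sum_n|\beta_n|^p\le\tau$. Put $F_0=0$ and $F_n=F_{n-1}+\beta_n\chi_{F_{n-1}}g_{k_n}$. Then $\Lip(F_N)\le4$, and $\mu(\|F_{n-1}'\|>1)\le2A\tau$ for every $n$.

The slope of $(1-\chi_{F_{n-1}})g_{k_n}$ is at most $2$ and vanishes where $\|F_{n-1}'\|\le1$. So its integral is at most $4A\tau$, and the choice of $\tau$ gives $\pair{\chi_{F_{n-1}}g_{k_n}}{w_{k_n}}\ge\gamma/2$. The other terms of $F_N$ contribute at most $2\eta_n$ in absolute value to $\pair{F_N}{w_{k_n}}$. Therefore
\[
4\Big\|\sum_n\alpha_nw_{k_n}\Big\|\ge\frac\gamma2\sum_n\alpha_n\beta_n-2\sum_n\eta_n\ge\frac{\gamma\tau^{1/p}}2-3\sum_n\eta_n\ge\frac{\gamma\tau}4 .\qedhere
\]
\end{proof}

\begin{corollary}
If $X$ has a modulus of convexity of power type $q$, then $\F(X)$ contains no $\ell_r$ with $r>q$. In particular, for $1<s<\infty$, the largest $r$ such that $\ell_r$ embeds into $\F(L^s)$, or into $\F(\ell_s)$, is $\max(2,s)$.
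\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{l:reduction} and Theorem~\ref{thmD}. For the second, $L^s$ has a modulus of convexity of power type $\max(2,s)$. Conversely, $\ell_2$ embeds into $L^1\equiv\F(\R)$, and $\ell_s$ embeds into $\F(\ell_s)$ by \cite{GK}.
\end{proof}

\section{Final remarks}

Some hypothesis on $M$ is needed in Theorems~\ref{thmA} and~\ref{thmB}, since every separable Banach space $X$ embeds into $\F(X)$ \cite{GK}. The proofs use only that $M$ is complete and that each compact subset of $M$ is bi-Lipschitz equivalent to a subset of a compact space with Hilbertian gradients.

Our arguments pass to subsequences in an essential way. They say nothing about finite-dimensional subspaces, and in particular nothing about Rademacher cotype. They also leave the following two questions unanswered.

\begin{question}
Does every reflexive subspace of $\F(\R^n)$ embed into $L^1$?
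\end{question}

\begin{question}
Let $1<s<\infty$ with $s\ne2$. Does every infinite-dimensional subspace of $\F(\ell_s)$ contain $\ell_p$ for some $p\in[1,2]\cup\{s\}$?
\end{question}

\end{document}
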